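\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathbb{C}l}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mo}{\mathring{M}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\Psib}{\overline{\Psi^0_c}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}

\title[The index pairing on manifolds with fibered boundaries]{A direct approach to the index pairing on manifolds with fibered boundaries}
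\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yamashita's formula, which expresses the $\Phi$-index of a twisted $spin^c$-Dirac or signature operator as a pairing with $K$-theory relative to the boundary pushforward.
We model this $K$-theory by the Toeplitz algebra of the suspended boundary family.
Substituting a Clifford multiplication for the suspension parameter gives a $*$-homomorphism into an algebra of full symbols, and the formula reduces to an equality of two projections.
We also show that the graded algebra of the original formulation does not have the asserted exact sequence, so that a change of model is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the index of twisted geometric operators on a {\it manifold with fibered boundary}, that is, on a compact manifold $M$ together with a fiber bundle $\pi : \partial M \to Y$ over a closed manifold.
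We have two aims.
The main one is a simple proof of the index pairing formula of Yamashita \cite{Y}.
The other is to correct the definitions of the algebras in which that formula is stated.

The interior of $M$ carries complete metrics, called $\Phi$-metrics, modeled near the boundary on $x^{-4}dx^2 \oplus x^{-2}\pi^*g_Y \oplus g_\pi$.
Their pseudodifferential calculus is due to Mazzeo and Melrose \cite{MM}, and it can be described by a Lie groupoid $G_\Phi$ (\cite{NWX}, \cite{N}, \cite{DLR}).
An index formula for fully elliptic Dirac operators is found in \cite{LMP}, and a $K$-theoretic index theorem for general fully elliptic operators in \cite{MR}.
The formula of \cite{Y} is of a different kind, in that it separates the twisting data from the geometric structure.
On a closed manifold this separation is the familiar equality $\Ind(D^E) = \langle [E], [D] \rangle$.

Let us describe the formula for $spin^c$-Dirac operators.
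Let $M$ be even dimensional and $Y$ odd dimensional, with pre-$spin^c$ structures $P'_M$ and $P'_Y$.
The twisting data are a vector bundle $E \to M$ and a homotopy class $Q$ of invertible perturbations $\tilde{D}$ of the twisted Dirac family along the fibers of $\pi$.
They determine a Fredholm index $\Ind_\Phi(P'_M, P'_Y, E, Q)$.
One asks for a $C^*$-algebra $A_\pi$ with an exact sequence
\begin{equation}\label{intro_exact}
\cdots \to K^*(M) \xrightarrow{\pi_! \circ i^*} K^*(Y) \to K_{*+1}(A_\pi) \to K^{*+1}(M) \to \cdots ,
\end{equation}
where $i : \partial M \to M$ is the inclusion.
One further asks for a class $[(E, Q)]$ in its $K$-theory, and for a $KK$-class $[(P'_M, P'_Y)]$ from $A_\pi$ to an algebra of full symbols, independent of $(E, Q)$, such that
\begin{equation}\label{intro_formula}
\Ind_\Phi(P'_M, P'_Y, E, Q) = [(E, Q)] \otimes [(P'_M, P'_Y)] \otimes \ind .
\end{equation}
Here $\ind$ is the connecting element of the full symbol extension.
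We construct these objects and prove (\ref{intro_formula}), together with its version for signature operators, in Theorem \ref{main}.

The difficulty is to pass from $\tilde{D}$ to the boundary operator $\tilde{D} \hot 1 + 1 \hot D_{TY \times \R}$.
In \cite{Y} this is done by inverting a $KK$-equivalence from an auxiliary algebra, which is built from an asymptotic morphism and a family of harmonic oscillators.
The signature case needs one more intermediate algebra.
We observe that after a suspension the passage is a $*$-homomorphism.
Let $D_\pi$ be the fiberwise Dirac family and $\gamma_\pi$ its grading, and let $A_\pi$ be the Toeplitz algebra of the self-adjoint family $D_\pi + t\gamma_\pi$, $t \in \R$.
Under the Fourier transform, $D_{TY \times \R}$ is a Clifford multiplication $c(w)$, odd for a grading $\gamma_W$.
The substitution
\[
t \longmapsto c(w) + t\gamma_W
\]
turns the suspension of $\tilde{D}$ into the suspension of the boundary operator.
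It can be applied to every element of $A_\pi$, and the resulting $*$-homomorphism is our class $[(P'_M, P'_Y)]$.
No $KK$-element has to be inverted, and the two geometric operators are treated by one argument.

The ingredients are known.
The suspension $D + t\gamma$ goes back to Atiyah and Singer \cite{AS2}, and the suspended calculus to Melrose \cite{Me}.
The projection that we attach to $\tilde{D}$ is an analogue of the spectral sections of Melrose and Piazza \cite{MP}.
On $C_0(\R)$, the substitution above is the Thom homomorphism of Trout \cite[Appendix B]{T}; see also \cite{HKT}.
What we add is that it extends to the Toeplitz algebra and takes values in full symbols.

Our hypotheses and our index are those of \cite{Y}, but two of the algebras are not.
First, $A_\pi$ replaces the $\Z_2$-graded algebra $\mathcal{A}_\pi$ of \cite{Y}.
This cannot be avoided: the connecting map of $\mathcal{A}_\pi$ is zero rather than $\pi_! \circ i^*$, and the class assigned there to $(E, Q)$ does not depend on $Q$ (Proposition \ref{graded}).
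Second, we take full symbols on $G_\Phi \times \R$, because an elliptic symbol between two different bundles need not define a $K_1$-class of the symbol algebra of $G_\Phi$.
A version with the latter algebra follows from ours (Remark \ref{unsuspended}).

The sections are arranged as follows.
Section \ref{sec_prelim} collects what we need on functional calculus and on the $\Phi$-groupoid.
In Section \ref{sec_index} we recall the $\Phi$-index and write it as a winding number.
In Section \ref{sec_pairing} we construct the pairing and prove the formula.
Section \ref{sec_graded} compares our formulation with the original one.
No result of \cite{Y} is used before that last section.

\section{Preliminaries}\label{sec_prelim}

\subsection{Functional calculus}

We put $\psi(x) = x/\sqrt{1 + x^2}$ and $\chi = (1 + \psi)/2$.
A {\it step function of width $\delta$} is a continuous function $h : \R \to [0, 1]$ equal to $0$ on $(-\infty, -\delta]$ and to $1$ on $[\delta, \infty)$.
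If $T$ is a regular self-adjoint operator with $T^2 \geq \delta^2$, then $h(T)$ is a projection which does not depend on $h$ or $\delta$.
We denote it by $1_+(T)$.
The following lemma is the standard argument of \cite{BJ}.

\begin{lem}\label{compact}
Let $T_1$ and $T_2$ be regular self-adjoint operators on Hilbert modules $H_1$ and $H_2$ over the same $C^*$-algebra, and assume that $T_1$ has compact resolvent.
Let $b : H_1 \to H_2$ be an adjointable operator which maps a core of $T_1$ into the domain of $T_2$.
Assume that $T_2 b - b T_1$ agrees on this core with an adjointable operator $r$.
Then $h(T_2) b - b\, h(T_1)$ is compact for every $h \in C([-\infty, \infty])$.
\end{lem}

\begin{proof}
For real $\mu \neq 0$ the operator
\[
(T_2 + i\mu)^{-1} b - b (T_1 + i\mu)^{-1} = -(T_2 + i\mu)^{-1} r (T_1 + i\mu)^{-1}
\]
is compact, of norm at most $\|r\|/\mu^2$.
On the domain of $T_j$ we have
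\[
\psi(T_j) = \frac{1}{\pi} \int_0^\infty \left( (T_j + i\sqrt{1 + s^2})^{-1} + (T_j - i\sqrt{1 + s^2})^{-1} \right) ds .
\]
Hence $\psi(T_2) b - b\, \psi(T_1)$ is a norm convergent integral of compact operators, and its norm is at most $\|r\|$.
The functions $h$ satisfying the conclusion form a closed algebra containing $1$ and $\psi$, and this algebra is all of $C([-\infty, \infty])$.
\end{proof}

Taking $b = 1$ in this estimate, we also see that $h(T_1 + r)$ depends norm continuously on a bounded self-adjoint perturbation $r$.

\subsection{The $\Phi$-groupoid and its suspension}

Let $(M, \pi : \partial M \to Y)$ be a compact manifold with fibered boundary, with interior $\Mo$.
The $\Phi$-groupoid and its suspension are the amenable Lie groupoids over $M$
\[
G_\Phi = \Mo \times \Mo \ \sqcup \ \partial M \times_\pi \partial M \times_\pi (TY \oplus \R), \qquad \hG = G_\Phi \times \R ,
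\]
where the last factor $\R$ is a group.
Their Lie algebroids are $T^\Phi M$ and $T^\Phi M \oplus \R$.
We always apply the Fourier transform in the last factor of $\hG$, and call the dual variable $t$.

Let $G$ be one of these two groupoids, and $V \to M$ a hermitian vector bundle.
We write $\Psib(G; V)$ for the closure of the compactly supported pseudodifferential operators of order $0$ in the multiplier algebra $\cM(C^*(G; V))$.
The kernel of the principal symbol map on it is $C^*(G; V)$, and the same holds for $G|_{\partial M}$.
The {\it full symbol algebra} $\Sigma^{\Mo}(G; V)$ consists of the pairs
\[
(s, b) \in C(\mathfrak{S}^*G; \End(V)) \oplus \Psib(G|_{\partial M}; V)
\]
such that the principal symbol of $b$ is $s|_{\partial M}$.
Here $\mathfrak{S}^*G$ is the cosphere bundle of the Lie algebroid.
We use two general facts about this calculus.

\begin{fact}[{\cite{NWX}, \cite[Section 3]{DS}}]\label{fact_ext}
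The restriction $C^*(G; V) \to C^*(G|_{\partial M}; V)$ is surjective.
The principal symbol and the restriction to $\partial M$ give a semisplit exact sequence
\[
0 \to C^*(G|_{\Mo}; V) \to \Psib(G; V) \to \Sigma^{\Mo}(G; V) \to 0 .
\]
The ideal is $\cK(L^2(\Mo; V))$ for $G_\Phi$, and $C_0(\R) \otimes \cK(L^2(\Mo; V))$ for $\hG$.
\end{fact}

\begin{fact}[\cite{V}]\label{fact_vassout}
A formally self-adjoint elliptic differential operator $D$ of order one on $G$, acting on $V$, defines a regular self-adjoint multiplier of $C^*(G; V)$ with resolvent in $C^*(G; V)$.
The operator $\psi(D)$ belongs to $\Psib(G; V)$ and has principal symbol $\sigma(D)/|\sigma(D)|$.
\end{fact}

So if $h$ is $\chi$ or a step function, then $h(D) \in \Psib(G; V)$, and its principal symbol is the positive spectral projection of $\sigma(D)$.
By Lemma \ref{compact}, the principal symbol and the membership in $\Psib(G; V)$ are unaffected if we add to $D$ a bounded self-adjoint multiplier.

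We denote the connecting element of the sequence in Fact \ref{fact_ext} by $\ind^{\Mo}(G)$.
For $\hG$ we regard it as an element of
\[
KK^1(\Sigma^{\Mo}(\hG; V), C_0(\R)) \simeq KK(\Sigma^{\Mo}(\hG; V), \C) .
\]
On $K_0$ it acts by the exponential map.
Thus, if $q$ is a projection in a matrix algebra over $\Sigma^{\Mo}(\hG; V)$ and $x$ is a self-adjoint lift of $q$, then
\begin{equation}\label{winding}
[q] \otimes \ind^{\Mo}(\hG) = \mbox{the winding number of } t \mapsto \exp(2\pi i\, x(t)) .
\end{equation}
This also fixes our sign convention.

\section{Indices of geometric operators}\label{sec_index}

\subsection{The definition of indices}\label{subsec_settings}

From now on $M$ is even dimensional and $Y$ is odd dimensional.
Put $W = (TY \oplus \R)^*$.
We work with the following data.
\begin{itemize}
\item A metric on $T^\Phi M$ whose restriction to $T^\Phi M|_{\partial M} = T^V\partial M \oplus \pi^*(TY \oplus \R)$ is the orthogonal sum of a fiberwise metric and the pullback of a metric on $TY \oplus \R$.
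\item A graded Clifford module $S$ for $T^\Phi M$ with a Clifford connection.
We denote the grading by $\gamma$, the Dirac operator on $G_\Phi$ by $D_\Phi$, and its symbol by $c(\xi)$.
So $c(\xi)$ is odd and self-adjoint, and $c(\xi)^2 = |\xi|^2$.
\item A product decomposition $S|_{\partial M} = S_\pi \hot \pi^*S_W$, compatible with the connections along $G_\Phi|_{\partial M}$.
Here $S_\pi$ and $S_W$ are graded Clifford modules for $T^V\partial M$ and $W$, with gradings $\gamma_\pi$ and $\gamma_W$.
\end{itemize}
Let $H = \{H_y\}_{y \in Y}$ be the Hilbert $C(Y)$-module of fiberwise $L^2$-sections of $S_\pi$, and $D_\pi$ the fiberwise Dirac operator on it.
The source fibers of $G_\Phi|_{\partial M}$ are riemannian products of a fiber of $\pi$ and a Euclidean space.
After the Fourier transform along $TY \oplus \R$, we therefore have
\begin{align}
C^*(G_\Phi|_{\partial M}; S) &= \cK(H) \otimes_{C(Y)} C_0(W; \End(S_W)), \notag \\
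D_\Phi|_{\partial M} &= D_\pi \otimes 1 + \gamma_\pi \otimes c(w), \qquad w \in W . \label{boundary_op}
\end{align}

\begin{ex}\label{examples}
The two cases considered in \cite{Y} are the following.
\begin{enumerate}
\item Let $P'_M$, $P'_Y$ and $P'_\pi$ be pre-$spin^c$ structures (homotopy classes of $spin^c$ structures) on $TM$, $TY$ and $T^V\partial M$, compatible at the boundary.
Choose $spin^c$ structures and determinant connections which represent them and are of product form at the boundary.
Then $S$, $S_\pi$ and $S_W$ are the spinor bundles.
\item Let $TM$ and $T^V\partial M$ be oriented.
Then $S$, $S_\pi$ and $S_W$ are the complexified exterior algebra bundles with their Hodge gradings, and $D_\Phi$ is the signature operator.
\end{enumerate}
\end{ex}

Let $E = E^+ \oplus E^-$ be a graded hermitian vector bundle over $M$ with an even unitary connection.
An ungraded bundle is the case $E^- = 0$.
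We mark the twisted objects by a superscript, as in $D_\Phi^E$, $\gamma^E$, $H^E$, $D_\pi^E$ and $\gamma_\pi^E$.
They satisfy (\ref{boundary_op}) as well.
We realize $E^\pm$ as the images of mutually orthogonal projections $e_\pm \in M_N(C^\infty(M))$, and regard operators on $E \hot S$ as $N \times N$ matrices of operators on $S$, extending by zero.
Clifford multiplication on $E \hot S$ is $(e_+ - e_-) \otimes c(\xi)$, so that
\begin{equation}\label{twist}
\gamma_\pi^E e_\pm = \pm e_\pm \gamma_\pi, \qquad D_\pi^E e_\pm \mp e_\pm D_\pi \mbox{ is of order zero.}
\end{equation}

An {\it invertible perturbation} of $D_\pi^E$ is a smooth family $\tilde{D}$ of invertible odd self-adjoint operators such that $\tilde{D} - D_\pi^E$ is a family of pseudodifferential operators of order $0$.
Let $Q$ be a homotopy class of invertible perturbations, and fix a representative $\tilde{D}$.
Since $Y$ is compact, $\tilde{D}^2$ is bounded below by a positive constant.
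The square of $\tilde{D} \otimes 1 + \gamma_\pi^E \otimes c(w)$ is $\tilde{D}^2 + |w|^2$.
Together with Lemma \ref{compact}, this shows that
\begin{equation}\label{full_symbol}
\left( \sigma(\psi(D_\Phi^E)), \ \psi(\tilde{D} \otimes 1 + \gamma_\pi^E \otimes c(w)) \right)
\end{equation}
is an invertible odd self-adjoint element of $\Sigma^{\Mo}(G_\Phi; E \hot S)$.

\begin{defn}[{\cite[Section 4.3]{Y}}]
Take any odd self-adjoint lift of (\ref{full_symbol}) to $\Psib(G_\Phi; E \hot S)$.
The {\it $\Phi$-index} $\Ind_\Phi(E, Q)$ is the Fredholm index of its even-to-odd part on $L^2(\Mo; E \hot S)$.
In the two cases of Example \ref{examples} it is written $\Ind_\Phi(P'_M, P'_Y, E, Q)$ and $\mathrm{Sign}_\Phi(M, E, Q)$, respectively.
\end{defn}

\subsection{The index as a winding number}

Put $\hS = \Sigma^{\Mo}(\hG; S)$.
The operator $D_\Phi + t\gamma$ is an elliptic differential operator on $\hG$, with symbol $c(\xi) + t\gamma$.
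Let $\rho \in C(\mathfrak{S}^*\hG; \End(S))$ be the positive spectral projection of this symbol.
Since $\gamma = \gamma_\pi \otimes \gamma_W$ on $\partial M$, the equality (\ref{boundary_op}) gives
\begin{equation}\label{susp_boundary}
(D_\Phi + t\gamma)|_{\partial M} = D_\pi \otimes 1 + \gamma_\pi \otimes X, \qquad X(w, t) := c(w) + t\gamma_W .
\end{equation}
The endomorphism $X(w, t)$ of $S_W$ is self-adjoint, and $X(w, t)^2 = |w|^2 + t^2$.
The square of $\tilde{D} \otimes 1 + \gamma_\pi^E \otimes X$ is $\tilde{D}^2 + |w|^2 + t^2$, so its positive spectral projection is defined.

\begin{prop}\label{index_winding}
The pair
\[
q = \left( e_+ \rho + e_-(1 - \rho), \ 1_+(\tilde{D} \otimes 1 + \gamma_\pi^E \otimes X) \right)
\]
is a projection in $M_N(\hS)$, and $[q] \otimes \ind^{\Mo}(\hG) = \Ind_\Phi(E, Q)$.
\end{prop}

\begin{proof}
A surjection of separable $C^*$-algebras extends to a surjection of their multiplier algebras \cite[Proposition 3.12.10]{P}.
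So $(\tilde{D} - D_\pi^E) \otimes 1$ is the restriction to $\partial M$ of a bounded multiplier $B$ of $C^*(G_\Phi; E \hot S)$, which we may take odd and self-adjoint.
Put $L = D_\Phi^E + B$.
By Fact \ref{fact_vassout} and Lemma \ref{compact}, $\psi(L)$ is a lift of (\ref{full_symbol}).
Hence $L$ is Fredholm on $L^2(\Mo; E \hot S)$, and
\[
\Ind_\Phi(E, Q) = \dim (\ker L)^+ - \dim (\ker L)^- .
\]
Choose $\delta > 0$ such that $\tilde{D}^2 \geq \delta^2$, and such that $L^2 \geq \delta^2$ on $(\ker L)^\perp$.
Let $h$ be a step function of width $\delta$.

The operator $L + t\gamma^E$ is a bounded perturbation of the elliptic operator $D_\Phi^E + t\gamma^E$ on $\hG$, whose symbol is $(e_+ - e_-) \otimes (c(\xi) + t\gamma)$.
Its restriction to $\partial M$ is $\tilde{D} \otimes 1 + \gamma_\pi^E \otimes X$.
Therefore $h(L + t\gamma^E)$ belongs to $M_N(\Psib(\hG; S))$ and has full symbol $q$.
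In particular $q$ lies in $M_N(\hS)$.

By (\ref{winding}), it remains to find the winding number of $\exp(2\pi i\, h(L + t\gamma^E))$.
On $(\ker L)^\perp$ we have $(L + t\gamma^E)^2 = L^2 + t^2 \geq \delta^2$, so this unitary is the identity there.
On $(\ker L)^\pm$ it is the scalar $\exp(2\pi i\, h(\pm t))$, which has winding number $\pm 1$.
The total is $\dim (\ker L)^+ - \dim (\ker L)^-$.
\end{proof}

\section{The index pairing}\label{sec_pairing}

We keep the data of subsection \ref{subsec_settings}.
The argument has four steps.
\begin{enumerate}
\item We define $A_\pi$ and obtain the sequence (\ref{intro_exact}) (Proposition \ref{exact}).
\item We attach to $(E, Q)$ a class in $K_0(A_\pi)$ (Lemma \ref{class}).
\item We construct a $*$-homomorphism $\Theta : A_\pi \to \hS$ (Proposition \ref{hom}).
\item We apply $\Theta$ to the class of $(E, Q)$ (Theorem \ref{main}).
\end{enumerate}

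\subsection{$K$-groups relative to the boundary pushforward}

Put
\[
J = C_0(\R) \otimes \cK(H), \qquad T = D_\pi + t\gamma_\pi, \qquad p = \chi(T) \in \cM(J) .
\]
Here $T$ is a regular self-adjoint operator on $C_0(\R) \otimes H$.
It has compact resolvent because $T^2 = D_\pi^2 + t^2$.
Hence $p^2 - p \in J$.
Functions on $M$ act on $H$ through their restrictions to $\partial M$.
Lemma \ref{compact} gives $[p, f] \in J$ for smooth $f$, and so for all $f \in C(M)$.
It follows that $(f_+, f_-) \mapsto f_+ p + f_-(1 - p)$ is a $*$-homomorphism from $C(M) \oplus C(M)$ to $\cM(J)/J$.

\begin{defn}
We define the $C^*$-algebra
\[
A_\pi^\sharp = \{ (f_+, f_-, a) \in C(M) \oplus C(M) \oplus \cM(J) \ | \ a - f_+ p - f_-(1 - p) \in J \} .
\]
The algebra $A_\pi$ is its ideal $\{f_- = 0\}$.
\end{defn}

The quotient map $f_- : A_\pi^\sharp \to C(M)$ is split by $f \mapsto (f, f, f)$.
Thus $K_0(A_\pi)$ is the kernel of $(f_-)_* : K_0(A_\pi^\sharp) \to K^0(M)$.

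Let $\pi_! \in KK(C(\partial M), C(Y))$ be the class of $(H, D_\pi)$.
In the two cases of Example \ref{examples} it is the Gysin map and the signature pushforward, respectively.

\begin{prop}\label{exact}
The $K$-groups of $A_\pi$ fit into the exact sequence (\ref{intro_exact}).
\end{prop}

\begin{proof}
The extension $0 \to J \to A_\pi \to C(M) \to 0$ has Busby invariant $f \mapsto pfp$.
Its class in $KK^1(C(M), C_0(\R \times Y))$ is therefore that of the odd Kasparov module $(C_0(\R) \otimes H, \, 2p - 1)$ \cite[Section 17.6]{Bla}.
Now $2p - 1 = \psi(T)$, and $T = D_\pi + t\gamma_\pi$ is the unbounded cycle for the external product of $(H, D_\pi)$ with the Bott class $(C_0(\R), t)$ \cite{BJ}.
So the Bott isomorphism $K_{*+1}(J) \simeq K^*(Y)$ turns the six-term sequence into (\ref{intro_exact}).
\end{proof}

\begin{lem}\label{class}
The triple $P = (e_+, e_-, 1_+(\tilde{D} + t\gamma_\pi^E))$ is a projection in $M_N(A_\pi^\sharp)$.
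The difference
\[
[(E, Q)] := [P] - [(e_-, e_-, e_-)]
\]
lies in $K_0(A_\pi)$, depends only on $E$ and $Q$, and maps to $[E^+] - [E^-] \in K^0(M)$.
\end{lem}

\begin{proof}
Put $\tilde{T} = \tilde{D} + t\gamma_\pi^E$.
Since $\tilde{T}^2 = \tilde{D}^2 + t^2$, we have $1_+(\tilde{T}) = h(\tilde{T})$ for a step function $h$ of small width.
By (\ref{twist}), Lemma \ref{compact} applies with $T_1 = \pm T^{\oplus N}$, $T_2 = \tilde{T}$ and $b = e_\pm$.
As $h - \chi \in C_0(\R)$ and $\chi(-x) = 1 - \chi(x)$, we get, modulo $M_N(J)$,
\[
h(\tilde{T}) = h(\tilde{T}) e_+ + h(\tilde{T}) e_- \equiv e_+ h(T) + e_- h(-T) \equiv e_+ p + e_-(1 - p) .
\]
So $P \in M_N(A_\pi^\sharp)$.
The images of $[(E, Q)]$ under $f_-$ and $f_+$ are $0$ and $[e_+] - [e_-]$.
A homotopy of $\tilde{D}$ gives a norm continuous path of projections $P$.
A change of the connection on $E$ only changes $D_\pi^E$ by an operator of order zero.
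Another realization of $E^\pm$ by projections conjugates both terms of the difference by partial isometries in a matrix algebra over $C(M)$.
\end{proof}

\subsection{The symbol homomorphism}

An element $a \in \cM(J)$ is a bounded family of operators $a(y, t)$ on $H_y$.
For $w \in W_y$ and $t \in \R$, let $X(w, t) = \sum_\lambda \lambda \Pi_\lambda$ be the spectral decomposition of the matrix $X(w, t)$.
We substitute $X$ for $t$ by setting
\begin{equation}\label{theta}
\theta(a)(w, t) = \sum_\lambda a(y, \lambda) \otimes \Pi_\lambda .
\end{equation}
The projections $\Pi_\lambda$ are mutually orthogonal with sum $1$.
So $\theta$ is a unital $*$-homomorphism from $\cM(J)$ to the $C^*$-algebra of all bounded families of operators on $H_y \otimes S_{W, y}$ parametrized by $W \times \R$.
The latter contains the multiplier algebra of
\[
C^*(\hG|_{\partial M}; S) = \cK(H) \otimes_{C(Y)} C_0(W \times \R; \End(S_W)),
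\]
and hence contains $\Psib(\hG|_{\partial M}; S)$.

On the subspace $H_y \otimes \mathrm{im}\, \Pi_\lambda$, the operator $D_\pi \otimes 1 + \gamma_\pi \otimes X$ acts as $D_\pi + \lambda\gamma_\pi$.
The same holds with $\tilde{D}$ and $\gamma_\pi^E$ in place of $D_\pi$ and $\gamma_\pi$.
Extending $\theta$ to matrices, we obtain
\begin{align}
\theta(p) &= \chi(D_\pi \otimes 1 + \gamma_\pi \otimes X), \label{theta_p} \\
\theta(1_+(\tilde{D} + t\gamma_\pi^E)) &= 1_+(\tilde{D} \otimes 1 + \gamma_\pi^E \otimes X) . \label{theta_P}
\end{align}

\begin{prop}\label{hom}
The formula
\[
\Theta(f_+, f_-, a) = (f_+ \rho + f_-(1 - \rho), \ \theta(a))
\]
defines a $*$-homomorphism $\Theta : A_\pi^\sharp \to \hS$.
\end{prop}

\begin{proof}
Both components are $*$-homomorphisms, since $\rho$ is a projection commuting with functions on $M$.
We have to check that the pair belongs to $\hS$.
Write $a = f_+ p + f_-(1 - p) + j$ with $j \in J$, and consider the three kinds of terms.
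\begin{itemize}
\item For $f \in C(M)$ we have $\theta(f) = f \otimes 1$.
\item For $g \in C_0(\R)$ and $k \in \cK(H)$ we have $\theta(g \otimes k) = k \otimes g(X)$.
The section $g(X)$ is continuous, and it vanishes at infinity because $X^2 = |w|^2 + t^2$.
Hence $\theta(J) \subset C^*(\hG|_{\partial M}; S)$.
\item By (\ref{theta_p}) and (\ref{susp_boundary}), $\theta(p)$ is the restriction of $\chi(D_\Phi + t\gamma)$ to $\partial M$.
By Fact \ref{fact_vassout} it lies in $\Psib(\hG|_{\partial M}; S)$ and has principal symbol $\rho|_{\partial M}$.
\end{itemize}
So $\theta(a)$ lies in $\Psib(\hG|_{\partial M}; S)$, and its principal symbol is the restriction of $f_+ \rho + f_-(1 - \rho)$.
\end{proof}

\subsection{The cases of $spin^c$-Dirac and signature operators}

\begin{defn}
In case (1) of Example \ref{examples}, we denote the class of the restriction of $\Theta$ to $A_\pi$ by $[(P'_M, P'_Y)] \in KK(A_\pi, \hS)$.
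In case (2) we write $A_\pi^{\mathrm{sign}}$ for the algebra and $[M^{\mathrm{sign}}]$ for this class.
\end{defn}

These classes involve neither $E$ nor $Q$.

\begin{thm}[The index pairing formula]\label{main}
Let $(M, \pi : \partial M \to Y)$ be a compact manifold with fibered boundary, with $M$ even dimensional and $Y$ odd dimensional.
Let $E$ be a complex vector bundle over $M$, possibly $\Z_2$-graded.
\begin{enumerate}
\item Let $P'_\pi$, $P'_M$ and $P'_Y$ be pre-$spin^c$ structures on $T^V\partial M$, $TM$ and $TY$, compatible at the boundary.
For every homotopy class $Q$ of invertible perturbations of the fiberwise $spin^c$-Dirac operator twisted by $E$, we have
\[
\Ind_\Phi(P'_M, P'_Y, E, Q) = [(E, Q)] \otimes_{A_\pi} [(P'_M, P'_Y)] \otimes_{\hS} \ind^{\Mo}(\hG) .
\]
\item Let $TM$ and $T^V\partial M$ be oriented.
For every homotopy class $Q$ of invertible perturbations of the fiberwise signature operator twisted by $E$, we have
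\[
\mathrm{Sign}_\Phi(M, E, Q) = [(E, Q)] \otimes_{A_\pi^{\mathrm{sign}}} [M^{\mathrm{sign}}] \otimes_{\hS} \ind^{\Mo}(\hG) .
\]
\end{enumerate}
\end{thm}

\begin{proof}
In both cases, (\ref{theta_P}) says that $\Theta(P)$ is the projection $q$ of Proposition \ref{index_winding}.
The projection $\Theta(e_-, e_-, e_-)$ lifts to the projection $e_- \in M_N(\Psib(\hG; S))$, so it pairs to zero with $\ind^{\Mo}(\hG)$.
Therefore the right hand side equals $[q] \otimes \ind^{\Mo}(\hG)$, which is the $\Phi$-index by Proposition \ref{index_winding}.
\end{proof}

\begin{rem}
The theorem holds for every choice of metrics and connections in Example \ref{examples}.
Two choices are joined by a path of such choices, and we can carry out the construction for the resulting family over $[0, 1]$.
The evaluations at $0$ and $1$ are $KK$-equivalences on the ideal and on the quotient of the extension in Proposition \ref{exact}, hence on the middle algebra.
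They commute with $\Theta$ and respect the projections $P$.
So, up to these $KK$-equivalences, all the objects depend only on the pre-$spin^c$ structures, or on the orientations.
\end{rem}

\begin{rem}
Our degrees differ by one from those of \cite{Y}, where $(E, Q)$ has a $K_1$-class.
The degrees of \cite{Y} are restored by tensoring $A_\pi$ and $\hS$ with $\Cl_1$.
If $\partial M$ is empty, then $A_\pi = C(M)$, and $[\Theta] \otimes \ind^{\Mo}(\hG)$ is the class of the Toeplitz extension of $D_\Phi + t\gamma$.
By the proof of Proposition \ref{exact} this is the $K$-homology class of $D_\Phi$, and we recover the index pairing on a closed manifold.
\end{rem}

\section{Comparison with the graded formulation}\label{sec_graded}

Here we explain why we did not keep the algebras of \cite[Section 5.1]{Y}.
Assume that the fibers of $\pi$ have positive even dimension.
In that reference one takes the graded $C^*$-algebra generated by $\psi(D_\pi)$, $C(\partial M)$ and $\cK(H)$, whose quotient by $\cK(H)$ is $C(\partial M) \otimes \Cl_1$.
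Pulling back to $M$ gives a graded extension
\begin{equation}\label{graded_ext}
0 \to \cK(H) \to \mathcal{A}_\pi \to C(M) \otimes \Cl_1 \to 0 ,
\end{equation}
whose connecting element is asserted to be $\pi_! \circ i^*$.
Let $\mathcal{A}_\pi(E)$ be the Morita equivalent algebra with coefficients in $E$, and $\epsilon$ the generator of $\Cl_1$.
The class of $(E, Q)$ in $KK(\Cl_1, \mathcal{A}_\pi)$ is defined there by the graded $*$-homomorphism
\begin{equation}\label{graded_class}
\Cl_1 \to \mathcal{A}_\pi(E), \qquad \epsilon \mapsto (1 \hot \epsilon, \ \tilde{D}|\tilde{D}|^{-1}) ;
\end{equation}
see the footnote in \cite[Section 4.1]{Y}.

\begin{prop}\label{graded}
\begin{enumerate}
\item The connecting element of (\ref{graded_ext}) is zero.
\item The $KK$-class of (\ref{graded_class}) does not depend on $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The operator $F = i\psi(D_\pi)\gamma_\pi$ is odd and self-adjoint, and $F^2 - 1$ is compact.
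It anticommutes with $\psi(D_\pi)$ and commutes with $C(\partial M)$ modulo $\cK(H)$.
So $(H, F)$ is a Kasparov $(\mathcal{A}_\pi, C(Y))$-module.
Its restriction to $\cK(H)$ is the Morita equivalence with $C(Y)$.
Thus the inclusion $\cK(H) \to \mathcal{A}_\pi$ is split injective in $KK$-theory.
Since the product of the connecting element with this inclusion is zero \cite{Sk}, the connecting element vanishes.

(2) Let $u_0$ and $u_1$ be the odd self-adjoint unitaries $\tilde{D}|\tilde{D}|^{-1}$ of two invertible perturbations.
Their difference is compact by Lemma \ref{compact}.
Let $v$ act as $1$ on the even part of $H^E$ and as $u_1 u_0$ on the odd part.
Then $v$ is an even unitary in $1 + \cK(H^E) \subset \mathcal{A}_\pi(E)$.
The odd self-adjoint operators $v u_0 v^*$ and $u_1$ agree on the even part of $H^E$, so they are equal.
Hence the two homomorphisms (\ref{graded_class}) are conjugate by $v$.
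\end{proof}

\begin{ex}
Let $M = D^2 \times S^2$, fibered over $Y = S^1$ at the boundary, with the spin structure on the fibers.
The pullback of the Hopf line bundle has nonzero image under $\pi_! \circ i^*$.
So by (1), the extension (\ref{graded_ext}) does not give the asserted exact sequence.
For the trivial line bundle, the classes $Q$ form an affine space over $K^{-1}(S^1) \simeq \Z$, and the relative formula of \cite[Section 4.3]{Y} shows that the $\Phi$-index takes every integer value.
So by (2), no $K$-homology class of $\mathcal{A}_\pi$ pairs with the classes (\ref{graded_class}) to give the Fredholm index.
\end{ex}

The argument of \cite{Y} does connect the odd invertible elements $\psi(\tilde{D})$ and (\ref{full_symbol}), as intended.
The information is lost when such an element is replaced by the $KK$-class of a homomorphism from $\Cl_1$.
The suspension turns these two elements into the projections $P$ and $q$, which retain it.

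\begin{rem}\label{unsuspended}
The reason for using $\hS$ is that a symbol between two different bundles in general defines a class only in relative $K$-theory \cite[Section 3.2.6]{DS}.
For instance, let $M = S^2$.
The symbol class of the spin Dirac operator does not come from $K^1(S^*M)$, since its restriction to the zero section is $[S^+] - [S^-] \neq 0$.

Nevertheless, the formula also holds with the unsuspended algebra $\Sigma = \Sigma^{\Mo}(G_\Phi; \C)$, at the cost of a choice.
On a ball in $\Mo$ there is an elliptic matrix pseudodifferential operator of order $0$ and index $1$ which is the identity outside a compact set, namely one representing the Bott element \cite{AS1}.
Its full symbol gives a class $\beta \in K_1(\Sigma)$ with $\beta \otimes \ind^{\Mo}(G_\Phi) = 1$.
Put
\[
x = [(P'_M, P'_Y)] \otimes_{\hS} \ind^{\Mo}(\hG) \otimes_{\C} \beta \in KK^1(A_\pi, \Sigma) .
\]
Then Theorem \ref{main} gives, for all $(E, Q)$,
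\[
\Ind_\Phi(P'_M, P'_Y, E, Q) = [(E, Q)] \otimes_{A_\pi} x \otimes_\Sigma \ind^{\Mo}(G_\Phi) .
\]
The signature case is the same.
\end{rem}

\end{document}
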